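\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=25mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\cP}{\mathscr P}
\newcommand{\cD}{\mathscr D}
\newcommand{\hE}{\hat{\mathscr E}}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\preceq}
\allowdisplaybreaks

\title{\bf A Short Proof of the Sharp Wasserstein Convergence Rate for Empirical Measures of Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang, Wu and Zhu on the empirical measure $\mu_T$ of a (non-symmetric) diffusion process with invariant measure $\mu$. The theorem gives the order of $\E[\W_p^q(\mu_T,\mu)]$ for all $p\ge1$ and $q>0$ and, in dimensions below $4$, approximates $T\W_2^2(\mu_T,\mu)$ in $L^q$ by a spectral sum. A stopping time argument reduces all moment bounds to second moments, and a deterministic linearization of $\W_2$ replaces the curvature arguments. As a by-product, both assertions hold uniformly over all initial distributions, and the boundary need not be convex.
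\end{abstract}

\section{Introduction}

Heat flow regularization was introduced in the random matching problem by Ambrosio, Stra and Trevisan \cite{AST}, and was applied to empirical measures of diffusions by Wang and Zhu \cite{WZ}. Non-symmetric diffusions were treated in \cite{W23}, and the sharp rates for all exponents were obtained by Wang, Wu and Zhu \cite{WWZ}. For subsequent work see \cite{TWZ} on the exact constant in dimension four, and \cite{PP,SWWZ} on more general ergodic processes. Our purpose is to simplify the proof of the main theorem of \cite{WWZ}. We describe the case of manifolds first.

Consider a compact connected Riemannian manifold $M$ of dimension $d$, with distance $\rho$, whose boundary is empty or $C^2$. Let $X_t$ be the (reflecting) diffusion with generator
$$L=\hat L+Z,\qquad \hat L:=\Delta+\nabla V.$$
Here $V\in C^2(M)$, $\mu(\dd x):=\e^{V(x)}\dd x$ is a probability measure, and $Z$ is a $C^1$ vector field with $\mu(Zf):=\int_M Zf\,\dd\mu=0$ for $f\in C^1(M)$. Thus $\mu$ is invariant. We write $\cP$ for the set of probability measures on $M$, and $\E^\nu,\PP^\nu$ (or $\E^x,\PP^x$) when $X_0$ has law $\nu$ (or $\delta_x$). Put
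$$\mu_T:=\frac1T\int_0^T\delta_{X_t}\dd t,\qquad \W_p(\nu_0,\nu_1):=\inf_\pi\Big(\int_{M\times M}\rho^p\,\dd\pi\Big)^{1/p},$$
where $\pi$ runs over the couplings of $\nu_0$ and $\nu_1$. Let $0=\lambda_0<\lambda_1\le\cdots$ be the (Neumann) eigenvalues of $-\hat L$, with eigenfunctions $\phi_0=1,\phi_1,\dots$ orthonormal in $L^2(\mu)$, and define
\begin{equation}\label{def}
\Xi(T):=T\sum_{i\ge1}\frac{\mu_T(\phi_i)^2}{\lambda_i},\qquad
\gamma_d(T):=\begin{cases}T^{-1/2},&d<4,\\ T^{-1/2}\sqrt{\log T},&d=4,\\ T^{-1/(d-2)},&d>4.\end{cases}
\end{equation}
The notation $A\les B$ means $A\le cB$ with $c$ independent of times, points and initial distributions, and $A\asymp B$ means $A\les B\les A$.

\begin{thm}\label{T1} For $p\in[1,\infty)$ and $q\in(0,\infty)$ the following hold.
\begin{enumerate}
\item[$(1)$] $\big(\E^\nu[\W_p^q(\mu_T,\mu)]\big)^{1/q}\asymp\gamma_d(T)$ for large $T$, uniformly in $\nu\in\cP$.
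\item[$(2)$] If $d\le3$, then
\begin{equation}\label{lim}
\lim_{T\to\infty}\sup_{\nu\in\cP}\E^\nu\big|T\W_2^2(\mu_T,\mu)-\Xi(T)\big|^q=0.
\end{equation}
\item[$(3)$] If $d\le3$ and $Z=0$, then for every $\nu\in\cP$, with $\xi_i$ independent standard normal variables,
\begin{equation}\label{mom}
\lim_{T\to\infty}\E^\nu\big|T\W_2^2(\mu_T,\mu)\big|^q=\E\Big|\sum_{i\ge1}\frac{2\xi_i^2}{\lambda_i^2}\Big|^q\in(0,\infty).
\end{equation}
\end{enumerate}
\end{thm}

This contains all four parts of \cite[Theorem 1.1]{WWZ}, where the assertions are proved under the following additional restrictions.
\begin{itemize}
\item In (1), either $p\le\frac{2d}{(d-2)^+}\vee\frac{d(d-2)}2$, or $\frac{\dd\nu}{\dd\mu}$ stays bounded in $L^k(\mu)$ for some $k>1$.
\item In (2) and (3), the boundary is empty or convex.
\item In (2) with $d=3$, $\frac{\dd\nu}{\dd\mu}$ again stays bounded in some $L^k(\mu)$, $k>1$.
\end{itemize}

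There are two main simplifications. The first is to estimate only second moments, but from every starting point. The strong Markov property then gives all moments under all initial distributions (Lemma \ref{JN}). This replaces the Bernstein inequality of \cite{WWZ}, its case analysis in $d$, the $L^p$-estimates of eigenfunctions, and the lemmas needed there to pass to singular initial laws. The second is to compare $\W_2$ with the $H^{-1}$-norm after removing a \emph{fixed} number of eigenfunctions (Lemma \ref{LIN}). Then (2) needs no $T$-dependent smoothing, no curvature condition, and no lower bound imported from \cite{W23}.

The tools themselves are classical. Lemma \ref{JN} is a John--Nirenberg inequality in the tradition of Khasminskii's lemma \cite{Kh,Le}, proved by the argument of Ottaviani's inequality. Lemma \ref{TR} is the comparison of $\W_p$ with a dual Sobolev norm from \cite{DNS,Pe,Led}. The linearization of $\W_2$ goes back to \cite{OV}; see \cite{GKNR} for its use in limit theorems for smoothed distances. For the lower bound in (1) we keep the Lipschitz truncation of \cite{AST,WWZ}, and shorten the variance estimate that it needs.

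Section 2 states the results on length spaces and deduces Theorem \ref{T1}. Section 3 contains three elementary lemmas, and Sections 4--6 contain the proofs.

\section{Main results in a general framework}

\subsection{The setting}

We work in the setting of \cite{W23,WWZ}. Let $(M,\rho)$ be a Polish length space of diameter $D\in(0,\infty)$, and let $\mu\in\cP$ have full support. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$ and $\|\cdot\|_\infty$ for the supremum norm.

Let $\hat P_t$ be the semigroup of a $\mu$-reversible diffusion, with generator $\hat L$ and Dirichlet form $\hE(f,g)=\mu(\Gamma(f,g))$. Put $|\nabla f|:=\Gamma(f,f)^{1/2}$. We assume that Lipschitz functions form a dense subspace of $\cD(\hE)$, and that for these functions $|\nabla f|(x)$ is the slope $\limsup_{y\to x}|f(y)-f(x)|/\rho(x,y)$. Let $Z:\cD(\hE)\to L^2(\mu)$ be linear, with
$$|Zf|\le\|Z\|_\infty|\nabla f|,\qquad\mu(fZg)=-\mu(gZf)$$
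for a finite constant $\|Z\|_\infty$. Let $X_t$ be the diffusion generated by $L=\hat L+Z$, $\cD(L)=\cD(\hat L)$, and let $P_t$ be its semigroup. Both diffusions are continuous strong Markov processes that can start from any point.

Throughout, we assume that $P_t$ and $\hat P_t$ have densities $p_t$ and $\hat p_t$ with respect to $\mu$, the latter symmetric, and that for some $d\ge1$ and $\lambda>0$
\begin{equation}\label{HK}
|p_t(x,y)-1|+|\hat p_t(x,y)-1|\les t^{-d/2}\e^{-\lambda t},\qquad t>0,\ x,y\in M.
\end{equation}
This is the usual consequence of the Nash inequality assumed in \cite{WWZ}. Indeed, Nash's argument \cite{Da} applies also to $P_t$ and its adjoint, because $\mu(fLf)=-\hE(f,f)$. Under \eqref{HK} the spectrum of $-\hat L$ is discrete, the eigenfunctions $\phi_i=\e^{\lambda_i}\hat P_1\phi_i$ are bounded, and
\begin{equation}\label{SP}
\bar p_t(x,y):=\hat p_t(x,y)-1=\sum_{i\ge1}\e^{-\lambda_it}\phi_i(x)\phi_i(y).
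\end{equation}
We keep the notation \eqref{def}.

\subsection{Upper bound}

Let $m_{p,t}(x):=\int_M\rho(x,y)^p\hat p_t(x,y)\mu(\dd y)$.

\begin{enumerate}
\item[{\bf(A)}] For each $p\ge2$, $\mu(m_{p,t})\les t^{p/2}$ for $t\in(0,1]$. Moreover, one of the following holds.
\begin{enumerate}
\item[(i)] For each $p\ge2$, $\|\nabla(-\hat L)^{-1/2}f\|_p\les\|f\|_p$ whenever $f\in L^p(\mu)$ and $\mu(f)=0$.
\item[(ii)] $M$ and $\hat L$ are as in Section 1, and $\int_M|\nabla_y\hat p_t(y,z)|\mu(\dd z)\les t^{-1/2}$ for $t>0$.
\end{enumerate}
\end{enumerate}
Condition (i) is the hypothesis of \cite{WWZ}. The alternative (ii) allows us to avoid the Riesz transform on manifolds.

\begin{thm}\label{TU} Assume {\bf(A)}, and let $p\ge1$, $q>0$ and $k\in(1,\infty]$. Then
$$\E^\nu[\W_p^q(\mu_T,\mu)]\les\|h\|_k\,\gamma_d(T)^q,\qquad T\ge2,\ \nu=h\mu\in\cP.$$
If in addition
\begin{equation}\label{UM}
\|m_{r,t}\|_\infty\les t^{r/2},\quad t\in(0,1],\qquad\text{for each }r\ge2,
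\end{equation}
then $\sup_{\nu\in\cP}\E^\nu[\W_p^q(\mu_T,\mu)]\les\gamma_d(T)^q$ for $T\ge2$.
\end{thm}

This includes \cite[Theorem 2.1 and Corollary 2.2]{WWZ}.

\subsection{Lower bound}

The next assumption and statement are those of \cite[Theorem 2.3]{WWZ}.

\begin{enumerate}
\item[{\bf(B)}] We have $\lambda_i\les i^{2/d}$, and $\W_1(\nu\hat P_t,\mu)\les\W_1(\nu,\mu)$ for $t\in(0,1]$, $\nu\in\cP$. For every $u\in\cD(\hE)$ and $R>0$ there is an $R$-Lipschitz function $u_R$ such that
$$\mu(u\ne u_R)\les R^{-2}\|\nabla u\|_2^2,\qquad|\nabla(u-u_R)|=0\ \ \mu\text{-a.e. on }\{u=u_R\}.$$
\end{enumerate}

\begin{thm}\label{TL} Under {\bf(A)} and {\bf(B)}, for every $q>0$ and large $T$,
$$\inf_{\nu\in\cP}\E^\nu[\W_1^q(\mu_T,\mu)]\succeq\gamma_d(T)^q.$$
\end{thm}

\subsection{Convergence of $T\W_2^2(\mu_T,\mu)$}

Here neither {\bf(A)} nor {\bf(B)} is needed.

\begin{thm}\label{TC} If $d<4$ and every $\phi_i$ is Lipschitz, then \eqref{lim} holds for all $q>0$.
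\end{thm}

\begin{cor}\label{CC} If moreover $Z=0$, then for every initial distribution $T\W_2^2(\mu_T,\mu)$ converges in law to $\sum_{i\ge1}2\xi_i^2/\lambda_i^2$, and \eqref{mom} holds for all $q>0$.
\end{cor}

These include \cite[Theorem 2.4 and Corollary 2.6]{WWZ}. To see this, note that the hypothesis $|\nabla\hat P_1f|^2\les\hat P_1|\nabla f|^2$ made there, together with \eqref{HK}, bounds the Lipschitz constant of $\hat P_1f$ by a multiple of $\|\nabla f\|_2$. By density the bound extends to $f=\phi_i$.

\begin{proof}[Proof of Theorem \ref{T1}]
We check the assumptions from standard facts about compact manifolds, none of which requires convexity. The Nash inequality gives \eqref{HK}. The Gaussian bound $\hat p_t(x,y)\les t^{-d/2}\e^{-c\rho(x,y)^2/t}$, $t\le1$, and the volume bound $\mu(B(x,r))\les r^d$ give \eqref{UM}; see \cite{Da}. Next, by \cite{W05} and \cite[Chapter 3]{W14},
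$$\|\nabla\hat P_tf\|_\infty\les\|\nabla f\|_\infty,\qquad\|\nabla\hat P_tf\|_\infty\les t^{-1/2}\|f\|_\infty,\qquad t\in(0,1].$$
The first bound gives the $\W_1$-inequality in {\bf(B)} by Kantorovich duality. The second extends to all $t>0$ by \eqref{HK}. It yields {\bf(A)}(ii) by $L^1$--$L^\infty$ duality, and shows that each $\phi_i$ is Lipschitz. The rest of {\bf(B)} is Weyl's law and the Lusin approximation of Sobolev functions; see \cite{AF,Liu} and, for manifolds, \cite[Lemma 5.2]{WZ}.

Since $\W_1\le\W_p$, part (1) follows from Theorems \ref{TU} and \ref{TL}. Parts (2) and (3) follow from Theorem \ref{TC} and Corollary \ref{CC}.
\end{proof}

\section{Preparations}

We begin with the passage from second moments to all moments.

\begin{lem}\label{JN} Let $g:M\to\R^n$ be bounded and measurable, and put $Y_t:=\int_0^tg(X_s)\dd s$. Suppose that $a>0$ and $\E^x|Y_t|^2\le a^2$ for all $x\in M$ and $t\le T$. Then
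$$\PP^\nu(|Y_T|\ge4ja)\le3^{-j},\qquad j=0,1,\dots,\ \nu\in\cP.$$
In particular, $\E^\nu|Y_T|^q\le c_qa^q$ for all $q>0$, where $c_q$ depends only on $q$.
\end{lem}

\begin{proof} Let $\tau$ be the first time at which $|Y_t|=(4j+2)a$. By the strong Markov property and Chebyshev's inequality, on $\{\tau\le T\}$ the event $\{|Y_T-Y_\tau|\ge2a\}$ has conditional probability at most $\frac14$ given the past up to $\tau$. Since $Y$ is continuous and $Y_0=0$, it follows that
$$\PP^\nu\big(|Y_T|\ge4(j+1)a\big)\le\tfrac14\PP^\nu(\tau\le T),\qquad\PP^\nu\big(|Y_T|\ge4ja\big)\ge\tfrac34\PP^\nu(\tau\le T).$$
The claim follows by induction on $j$.
\end{proof}

To compute second moments we use, for bounded $f:M\to\R^n$, the norms
$$\|f\|_{(s)}:=\|f\|_1+s^{d/2}\|f\|_\infty,\qquad s>0.$$
A heat kernel at time $s$ has size one in the norm $\|\cdot\|_{(s)}$.

\begin{lem} For $s,t>0$, $y\in M$ and bounded measurable $f,g:M\to\R^n$,
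\begin{align}
\|\bar p_s(\cdot,y)\|_{(s)}&\les\e^{-\lambda s},\label{N1}\\
\|P_tf\|_{(s+t)}&\les\e^{-\lambda t}\|f\|_{(s)}&&\text{if }\mu(f)=0,\label{N2}\\
\|\langle f,g\rangle\|_{(\eps)}&\les(s+t)^{-d/2}\|f\|_{(s)}\|g\|_{(t)}&&\text{if }0<\eps\le s\wedge t.\label{N3}
\end{align}
\end{lem}

\begin{proof} Estimate \eqref{N1} follows from \eqref{HK} and $\|\bar p_s(\cdot,y)\|_1\le2$. If $\mu(f)=0$, then \eqref{HK} gives $\|P_tf\|_\infty\les t^{-d/2}\e^{-\lambda t}\|f\|_1$. As $\|f\|_1\le\|f\|_\infty$, this implies \eqref{N2} for $t\ge1$. For $t\le1$ use in addition that $P_t$ contracts $\|\cdot\|_1$ and $\|\cdot\|_\infty$. For \eqref{N3} we may assume $s\le t$, and then $\|\langle f,g\rangle\|_{(\eps)}\le\|f\|_{(s)}\|g\|_\infty\le t^{-d/2}\|f\|_{(s)}\|g\|_{(t)}$.
\end{proof}

The last lemma is known \cite{DNS,Pe,Led}. We include the Hopf--Lax proof, in the spirit of \cite{AST,Led}, to cover singular measures on length spaces. Write $p^*:=p/(p-1)$.

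\begin{lem}\label{TR} Let $p>1$, $a>0$, and $\nu_0,\nu_1\in\cP$ with $\nu_0\ge a\mu$. Suppose that $(\nu_1-\nu_0)(f)\le K\|\nabla f\|_{p^*}$ for all Lipschitz $f$. Then $\W_p(\nu_0,\nu_1)\le pa^{-1/p^*}K$. If also $\nu_1\ge a\mu$, then $\W_p(\nu_0,\nu_1)\le a^{-1/p^*}K$.
\end{lem}

\begin{proof} For Lipschitz $f$ put $Q_0f:=f$ and $Q_tf(x):=\inf_y\{f(y)+\rho(x,y)^p/(pt^{p-1})\}$. This function is Lipschitz in $(t,x)$, and $\partial_tQ_tf\le-|\nabla Q_tf|^{p^*}/p^*$ for every $x$ and a.e.\ $t$ \cite[Section 3]{AGS}. By Kantorovich duality \cite{Vi}, $\frac1p\W_p^p(\nu_0,\nu_1)=\sup_f\{\nu_1(Q_1f)-\nu_0(f)\}$.

We have $\nu_\theta:=(1-\theta)\nu_0+\theta\nu_1\ge c(\theta)\mu$, where $c(\theta)=(1-\theta)a$ in the first case and $c(\theta)=a$ in the second. The number $\ell:=\int_0^1c(r)^{-1/p^*}\dd r$ equals $pa^{-1/p^*}$ and $a^{-1/p^*}$ respectively. Define $\theta=\theta(t)$ by $\int_0^{\theta}c(r)^{-1/p^*}\dd r=\ell t$, so that $\theta'=\ell c(\theta)^{1/p^*}$. By Young's inequality, for a.e.\ $t\in(0,1)$,
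$$\frac{\dd}{\dd t}\nu_{\theta(t)}(Q_tf)\le-\frac{c(\theta)}{p^*}\|\nabla Q_tf\|_{p^*}^{p^*}+\ell K\,c(\theta)^{1/p^*}\|\nabla Q_tf\|_{p^*}\le\frac{(\ell K)^p}p.$$
Integrating over $[0,1]$ gives $\W_p(\nu_0,\nu_1)\le\ell K$.
\end{proof}

\section{Proof of Theorem \ref{TU}}

In this section and the next, $T\ge2$, $\gamma:=\gamma_d(T)$ and $\eps:=\gamma^2\in(0,1)$. The dimension enters the upper bound only through
\begin{equation}\label{I}
I:=\int_0^\infty(r+\eps)^{1-d/2}\e^{-\lambda r}\dd r\les T\eps.
\end{equation}
Indeed, for $d<4$, $d=4$ and $d>4$ the integral is at most of order $1$, $\log(1/\eps)$ and $\eps^{2-d/2}$ respectively, while $T\eps$ equals $1$, $\log T$ and $\eps^{2-d/2}$.

The measure $\mu_T\hat P_\eps$ has density $f_T(y):=\mu_T(\hat p_\eps(\cdot,y))$. Put $u:=(-\hat L)^{-1}(f_T-1)$. The main estimate is the following.

\begin{lem}\label{KEY} Under {\bf(A)}, $\sup_{\nu\in\cP}\E^\nu\|\nabla u\|_p^p\les\gamma^p$ for every $p\ge2$.
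\end{lem}

\begin{proof} (a) We first write the quantity to be estimated as an additive functional. For $y\in M$ define $g^y:=\int_0^\infty g_s^y\,\dd s$, where
$$g_s^y:=\begin{cases}(\pi s)^{-1/2}\,\bar p_{s+\eps}(\cdot,y)&\text{in case (i)},\\[2pt]
2\int_M\bar p_{s+\eps}(\cdot,z)\nabla_y\hat p_s(y,z)\,\mu(\dd z)&\text{in case (ii)}.\end{cases}$$
In case (ii) this function takes values in the Euclidean space $T_yM$. On centered functions we have $(-\hat L)^{-1/2}=\int_0^\infty(\pi s)^{-1/2}\hat P_s\dd s$ and $(-\hat L)^{-1}=2\int_0^\infty\hat P_s\hat P_s\dd s$. Hence $\mu_T(g^y)$ equals $(-\hat L)^{-1/2}(f_T-1)(y)$ in case (i), and $\nabla u(y)$ in case (ii). In both cases {\bf(A)} and \eqref{N1} give
$$\|\nabla u\|_p^p\les\int_M|\mu_T(g^y)|^p\mu(\dd y),\qquad\mu(g_s^y)=0,\qquad\|g_s^y\|_{(s+\eps)}\les s^{-1/2}\e^{-\lambda s}.$$
Fix $y$ and drop it from the notation. By Lemma \ref{JN}, it suffices to prove
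\begin{equation}\label{SM}
\E^x\Big|\int_0^tg(X_r)\dd r\Big|^2\les T^2\eps,\qquad x\in M,\ t\le T.
\end{equation}

(b) Let $w:=\int_0^\infty|\langle g,P_tg\rangle|\,\dd t$. Applying \eqref{N2} and \eqref{N3} to $\langle g_s,P_tg_{s'}\rangle$, we get
\begin{align*}
\|w\|_{(\eps)}&\les\int_{(0,\infty)^3}\frac{\e^{-\lambda(s+s'+t)}\,\dd s\,\dd s'\,\dd t}{\sqrt{ss'}\,(s+s'+t+\eps)^{d/2}}
=\pi\int_0^\infty\frac{r\,\e^{-\lambda r}\,\dd r}{(r+\eps)^{d/2}}\le\pi I.
\end{align*}
Next, \eqref{N2} applied to $w-\mu(w)$ gives $\|P_rw\|_\infty\les\big(1+(r+\eps)^{-d/2}\e^{-\lambda r}\big)I$. By the Markov property, the left side of \eqref{SM} is therefore at most
$$2\int_0^TP_rw(x)\,\dd r\les(T+I/\eps)\,I\les T^2\eps,$$
where the last step is \eqref{I}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TU}] Let $p\ge2$. For Lipschitz $f$ we have $\mu((f_T-1)f)=\hE(u,f)\le\|\nabla u\|_p\|\nabla f\|_{p^*}$. So Lemma \ref{TR} yields $\W_p(\mu,f_T\mu)\le p\|\nabla u\|_p$. The coupling $\mu_T(\dd x)\hat p_\eps(x,y)\mu(\dd y)$ yields $\W_p^p(\mu_T,f_T\mu)\le\mu_T(m_{p,\eps})$. By Lemma \ref{KEY},
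$$\E^\nu[\W_p^p(\mu_T,\mu)]\les\gamma^p+\E^\nu[\mu_T(m_{p,\eps})].$$
The last term is $\les\eps^{p/2}=\gamma^p$ for $\nu=\mu$, and under \eqref{UM} the same holds for every $\nu$. Since $\W_p$ increases with $p$, Jensen's inequality covers all $p\ge1$ and $q>0$. Finally, $\E^{h\mu}[\W_p^q]\le\|h\|_k(\E^\mu[\W_p^{qk^*}])^{1/k^*}$ by H\"older's inequality.
\end{proof}

\section{Proof of Theorem \ref{TL}}

(a) We show that $\E^\mu\|\nabla u\|_2^2\succeq\gamma^2$ for large $T$. Fix $i\ge1$ and let $v:=\int_0^\infty P_t\phi_i\,\dd t$, so that $-Lv=\phi_i$ and $\mu(v)=0$. Then
$$1=\mu(-\phi_iLv)=\hE(\phi_i,v)-\mu(\phi_iZv)\le\big(\sqrt{\lambda_i}+\|Z\|_\infty\big)\|\nabla v\|_2.$$
Under $\PP^\mu$, the martingale $N_t:=v(X_t)-v(X_0)+\int_0^t\phi_i(X_s)\dd s$ has stationary increments. Thus $t^{-1}\E^\mu N_t^2$ is constant, and letting $t\to0$ shows that it equals $2\mu(-vLv)=2\|\nabla v\|_2^2$. Since $\|v\|_2\le\lambda_1^{-1/2}\|\nabla v\|_2$, we obtain
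$$T\big(\E^\mu[\mu_T(\phi_i)^2]\big)^{1/2}\ge\big(\sqrt{2T}-2\lambda_1^{-1/2}\big)\|\nabla v\|_2.$$
Hence $\E^\mu[\mu_T(\phi_i)^2]\succeq(T\lambda_i)^{-1}$ for $T\ge4/\lambda_1$, uniformly in $i$. By \eqref{SP} and $\lambda_i\les i^{2/d}$,
$$\E^\mu\|\nabla u\|_2^2=\sum_{i\ge1}\frac{\e^{-2\lambda_i\eps}}{\lambda_i}\E^\mu[\mu_T(\phi_i)^2]\succeq\frac1T\sum_{1\le i\le\eps^{-d/2}}i^{-4/d}\succeq\eps=\gamma^2.$$
The last sum is of order $1$, $\log(1/\eps)$ or $\eps^{2-d/2}$, as in \eqref{I}.

(b) We now truncate $u$ as in \cite{AST,WWZ}. Write $W:=\W_1(\mu_T,\mu)$, take $u_R$ from {\bf(B)}, and let $S:=\{u\ne u_R\}$. Then
\begin{gather*}
\hE(u,u_R)=\mu\big((f_T-1)u_R\big)\le R\,\W_1(\mu_T\hat P_\eps,\mu)\les RW,\\
\|\nabla(u-u_R)\|_{4/3}\le\mu(S)^{1/4}\|\nabla u\|_2+R\mu(S)^{3/4}\les R^{-1/2}\|\nabla u\|_2^{3/2}.
\end{gather*}
By H\"older's inequality,
$$\|\nabla u\|_2^2=\hE(u,u_R)+\hE(u,u-u_R)\les RW+R^{-1/2}\|\nabla u\|_4^{5/2}.$$
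Take $R=K\gamma$ and then expectations. By (a) and Lemma \ref{KEY}, $\gamma^2\les K\gamma\,\E^\mu W+K^{-1/2}\gamma^2$. Fixing $K$ large, we conclude that $\E^\mu W\succeq\gamma$.

(c) Theorem \ref{TU} gives $\E^\mu W^2\les\gamma^2$. By the Paley--Zygmund inequality there is $c>0$ with $\PP^\mu(W\ge2c\gamma)\ge2c$ for large $T$. By \eqref{HK} we may fix $s$ with $p_s\ge\frac12$. Shifting the time interval $[0,T]$ to $[s,s+T]$ changes $W$ by at most $Ds/T$, which is less than $c\gamma$ for large $T$. So the Markov property at time $s$ gives
$$\PP^\nu(W\ge c\gamma)\ge\tfrac12\PP^\mu(W\ge2c\gamma)\ge c,\qquad\nu\in\cP.$$
This proves the theorem for all $q>0$. \qed

\section{Proofs of Theorem \ref{TC} and Corollary \ref{CC}}

For $\nu\in\cP$ and $N\ge0$ put
$$H_N(\nu):=\Big(\sum_{i>N}\frac{\nu(\phi_i)^2}{\lambda_i}\Big)^{1/2},\qquad H:=H_0.$$
Thus $H(\nu)$ is the $H^{-1}$-norm of $\nu-\mu$, and $\Xi(T)=TH(\mu_T)^2$. We need one probabilistic and one deterministic lemma.

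\begin{lem}\label{TAIL} Let $d<4$. There are finite numbers $\delta_N\to0$ such that, for every $q>0$,
$$\sup_{T>0,\ \nu\in\cP}\E^\nu\big[(\sqrt TH_N(\mu_T))^q\big]\les\delta_N^{q/2},\qquad N\ge0.$$
\end{lem}

\begin{proof} Put $\eps_N:=1/\lambda_{N+1}$. For $i>N$ we have $\lambda_i^{-1}\le2\int_0^{\eps_N}\e^{-\lambda_is}\dd s$. So \eqref{SP} gives
$$t^2H_N(\mu_t)^2\le2\int_0^{\eps_N}\dd s\int_0^t\!\!\int_0^t\bar p_s(X_a,X_b)\,\dd a\,\dd b.$$
By the Markov property, \eqref{N1} and \eqref{N2}, for $r=b-a>0$,
$$\big|\E^x\bar p_s(X_a,X_b)\big|\le\sup_y\|P_r\bar p_s(y,\cdot)\|_\infty\les(s+r)^{-d/2}\e^{-\lambda(s+r)}.$$
Integrating, we obtain
$$\E^x\big[t^2H_N(\mu_t)^2\big]\les t\delta_N,\qquad\delta_N:=\int_0^\infty(r\wedge\eps_N)\,r^{-d/2}\e^{-\lambda r}\dd r.$$
Since $d<4$, $\delta_N$ is finite and tends to $0$ by dominated convergence. Now apply Lemma \ref{JN} to $g=(\lambda_i^{-1/2}\phi_i)_{N<i\le N+n}$, and let $n\to\infty$.
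\end{proof}

\begin{lem}\label{LIN} Suppose that every $\phi_i$ is Lipschitz. For each $N\ge1$ and $\eta\in(0,1)$ there is a constant $C$ such that every $\nu\in\cP$ with $H(\nu)<\infty$ satisfies $\W_2(\nu,\mu)\le2H(\nu)$ and
$$\big|\W_2(\nu,\mu)-H(\nu)\big|\le3H_N(\nu)+3\eta H(\nu)+CH(\nu)^2.$$
\end{lem}

\begin{proof} We omit the argument $\nu$ and write
$$W:=\W_2(\nu,\mu),\qquad A:=(H^2-H_N^2)^{1/2},\qquad\nu_N:=\Big(1+\sum_{i=1}^N\nu(\phi_i)\phi_i\Big)\mu.$$

(a) \emph{Upper bound.} Let $f$ be Lipschitz. Then $\hat P_tf\to f$ boundedly and pointwise as $t\to0$, and $\sum_i\lambda_i\mu(f\phi_i)^2=\|\nabla f\|_2^2$. By the Cauchy--Schwarz inequality,
$$(\nu-\nu_N)(f)=\lim_{t\to0}\sum_{i>N}\e^{-\lambda_it}\nu(\phi_i)\mu(f\phi_i)\le H_N\|\nabla f\|_2,\qquad(\nu_N-\mu)(f)\le A\|\nabla f\|_2.$$
The first inequality also holds for $N=0$, and then Lemma \ref{TR} gives $W\le2H$.

The density of $\nu_N$ differs from $1$ by at most $c_NA$, where $c_N^2:=\sum_{i=1}^N\lambda_i\|\phi_i\|_\infty^2$. If $c_NA\le\frac12$, then $\nu_N\in\cP$, and Lemma \ref{TR} with $a=1-c_NA$ gives
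$$W\le\W_2(\mu,\nu_N)+\W_2(\nu_N,\nu)\le a^{-1/2}(A+2H_N)\le A+c_NA^2+3H_N.$$
Otherwise $W\le D\le4Dc_N^2A^2$. In both cases $W\le H+3H_N+CH^2$.

(b) \emph{Lower bound.} Let $f$ be Lipschitz with $\|\nabla f\|_2=1$. The bounded functions
$$G_r(x):=\sup_{0<\rho(x,y)<r}\frac{|f(y)-f(x)|}{\rho(x,y)}$$
decrease to $|\nabla f|$ as $r\downarrow0$, so we may fix $r$ with $\|G_r\|_2\le1+\eta$. For all $x,y\in M$,
$$f(y)-f(x)\le G_r(x)\rho(x,y)+2\|f\|_\infty r^{-2}\rho(x,y)^2.$$
Integrating against an optimal coupling of $\mu(\dd x)$ and $\nu(\dd y)$ gives
$$(\nu-\mu)(f)\le(1+\eta)W+C_fW^2,$$
with $C_f$ independent of $\nu$. Apply this to the functions $f=\sum_{i=1}^Nc_i\lambda_i^{-1/2}\phi_i$, where $c$ runs over a fixed finite $\eta$-net of the unit sphere of $\R^N$. For at least one of them, $(\nu-\mu)(f)\ge(1-\eta)A$. Since $A\le H$ and $W\le2H$, we get $A\le W+3\eta H+CH^2$. It remains to use $H\le A+H_N$.
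\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}] Let $\Delta_T:=\sqrt T\,|\W_2(\mu_T,\mu)-H(\mu_T)|$. By Lemmas \ref{TAIL} and \ref{LIN}, for every $q\ge1$,
$$\sup_{\nu\in\cP}\big(\E^\nu\Delta_T^q\big)^{1/q}\les\delta_N^{1/2}+\eta+C(N,\eta)\,T^{-1/2},$$
with an implicit constant independent of $N$ and $\eta$. Letting $T\to\infty$, and then $N\to\infty$ and $\eta\to0$, we see that the left side tends to $0$. Moreover,
$$|T\W_2^2(\mu_T,\mu)-\Xi(T)|\le3\,\Xi(T)^{1/2}\Delta_T,$$
and all moments of $\Xi(T)$ are uniformly bounded by Lemma \ref{TAIL} with $N=0$. The Cauchy--Schwarz inequality now gives \eqref{lim} for $q\ge1$, hence for all $q>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CC}] We use the central limit theorem for ergodic Markov processes \cite{Bh}: if $f=-Lv$ with $v\in\cD(L)$, then under $\PP^\mu$ the variable $\sqrt T\mu_T(f)$ converges in law to $N(0,2\mu(fv))$. For bounded $f$ the same holds under every $\PP^\nu$. Indeed, $\nu P_s\to\mu$ in total variation by \eqref{HK}, and a time interval of fixed length $s$ contributes $O(T^{-1/2})$.

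For $Z=0$ and $f=\sum_{i=1}^Nc_i\phi_i$, the variance is $2\sum_{i=1}^Nc_i^2/\lambda_i$. By the Cram\'er--Wold device, $(\sqrt T\mu_T(\phi_i))_{1\le i\le N}$ converges in law to $(\sqrt{2/\lambda_i}\,\xi_i)_{1\le i\le N}$. So the sum of the first $N$ terms of $\Xi(T)$ converges in law to $\sum_{i=1}^N2\xi_i^2/\lambda_i^2$. By Lemma \ref{TAIL} the remaining terms have mean $\les\delta_N$, uniformly in $T$. Hence $\Xi(T)$ converges in law to $\sum_{i\ge1}2\xi_i^2/\lambda_i^2$, and so does $T\W_2^2(\mu_T,\mu)$ by Theorem \ref{TC}.

Finally, $T\W_2^2(\mu_T,\mu)\le4\Xi(T)$ is bounded in every $L^q(\PP^\nu)$. Thus all moments converge, and their limits are finite. They are positive because the limit variable is.
\end{proof}

\end{document}
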